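\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{prf}{\noindent{\bf Proof.}}{\hfill $\diamond$\medskip}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
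\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Cross-characteristic modules and maximal subgroups]
{Cross-characteristic modules and maximal subgroups of finite classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An absolutely irreducible cross-characteristic module for a quasisimple
group~$G$ of Lie type maps~$G$ into a finite classical group~$X$. In coprime
characteristic we determine when~$G$ lies in a $\cC_2$-subgroup of~$X$. In
every cross characteristic we decide, for a fixed Lie type and all but a
vanishing proportion of the modules, whether $N_X(G)$ is maximal in~$X$. If the
Weyl group contains~$-1$, almost all modules yield maximal subgroups.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the maximal subgroup problem for the finite
classical groups. By Aschbacher's theorem~\cite{Asch}, a maximal subgroup of
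such a group~$X$ belongs to one of the geometric classes
$\cC_1, \ldots, \cC_8$, or to the class~$\cS$ of normalizers of absolutely
irreducible quasisimple subgroups. The geometric subgroups are dealt with
in~\cite{KL}, and the dimensions up to~$12$ in~\cite{BHR}. It remains to decide
which members of~$\cS$ are maximal. For groups of Lie type in cross
characteristic, several kinds of overgroups have been restricted by
Seitz~\cite{Seitz}, by Magaard and Tiep~\cite{MT}, and by Magaard, R\"ohrle and
Testerman~\cite{MRT}; see the survey~\cite{Mag}. Overgroups of class~$\cC_2$
were the motive for classifying the imprimitive irreducible modules. That
classification was begun by Hiss, Husen and Magaard~\cite{HHM}, finished in
characteristic~$0$ by Hiss and Magaard~\cite{HM}, and taken up in positive
characteristic by Klupsch~\cite{Klu}. Imprimitive modules turn out to be
abundant, and it is inferred in the introduction of~\cite{HHM} that most
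cross-characteristic modules do not give rise to maximal subgroups.

However, a system of imprimitivity only yields a $\cC_2$-subgroup of~$X$ if it
is defined over the field of~$X$ and is orthogonal with respect to the form
of~$X$. This distinction is part of the definitions in~\cite{KL}, and it is a
serious one. An irreducible principal series module of $\SL_2(q)$ of dimension
$q+1$ is self-dual and monomial, but the $q+1$ lines permuted by the group are
isotropic. Here we solve the resulting containment problem in coprime
characteristic, and we use the solution to decide maximality for almost all
modules. For many Lie types the outcome is the opposite of the inference just
quoted. The theorems of~\cite{HHM} are not affected by this.

We need some notation to state the results. Let~$\bG$ be a simple, simply
connected algebraic group in characteristic~$p$ with Weyl group~$W$. Let~$F$ be
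a Frobenius morphism defining an $\mathbb{F}_q$-structure on~$\bG$, let
$(\bG^*,F)$ be dual to $(\bG,F)$, and put $G := \bG^F$. We omit finitely many
groups by assuming that~$G$ is quasisimple, that $G/Z(G)$ has no exceptional
Schur multiplier, and that~$p$ is its only defining characteristic. Let
$\ell \neq p$ be a prime and let $\varphi \in \IBr(G)$ be a non-trivial
irreducible $\ell$-Brauer character. Let~$V$ afford~$\varphi$ over the smallest
possible field~$K$, and let $X \leq \SL(V)$ be the smallest classical group
containing the image of~$G$ (see~\ref{ClassicalGroup}). When speaking of
subgroups of~$X$, we write~$G$ for this image. We call~$V$
\textit{$X$-imprimitive} if~$G$ permutes the summands of a decomposition
$V = V_1 \oplus \cdots \oplus V_t$ with $t > 1$, which is orthogonal unless
$X = \SL(V)$. Otherwise~$V$ is \textit{$X$-primitive}. As~$G$ is perfect,~$V$
is $X$-imprimitive exactly if~$G$ lies in a subgroup of~$X$ of type~$\cC_2$.
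Put
$$\Gamma_\varphi := \{ b = \pm \ell^i \mid i \geq 0,\
\varphi(g^b) = \varphi(g) \text{ for all $\ell$-regular } g \in G \}.$$

If $\ell \nmid |G|$, then~$\varphi$ is an ordinary character and lies in a
Lusztig series $\cE(G,[s])$. Jordan decomposition attaches to~$\varphi$ a
$C_{\bG^*}(s)^F$-orbit of unipotent characters~$\lambda$ of
$C^\circ_{\bG^*}(s)^F$. The stabilizer of~$\lambda$ is denoted by
$C_{\bG^*}(s)^F_\lambda$.

\begin{thm}
\label{MainContainment}
Suppose that $\ell \nmid |G|$, and let $(s,\lambda)$ be attached to~$\varphi$.
Then~$V$ is $X$-imprimitive if and only if there is a proper split $F$-stable
Levi subgroup~$\bL^*$ of~$\bG^*$ such that
\begin{equation}
\label{CondOne}
C_{\bG^*}(s)^F_\lambda\,C^\circ_{\bG^*}(s) \leq \bL^*
\end{equation}
and
\begin{equation}
\label{CondTwo}
s^b \text{ is conjugate to } s \text{ in } L^* \text{ for all }
b \in \Gamma_\varphi.
\end{equation}
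\end{thm}

Condition~(\ref{CondOne}) alone is the criterion of \cite[Theorem~1.1]{HM} for
imprimitivity over an algebraically closed field. For arbitrary $\ell \neq p$,
every $\varphi \in \IBr(G)$ is labelled by a semisimple $\ell'$-element
$s \in G^*$, unique up to conjugacy (see~\ref{Series}). We say that~$s$ is
\textit{strongly regular} if $C_{\bG^*}(s)$ is a torus.

\begin{thm}
\label{MainMaximality}
For each Lie type there are constants $c, \varepsilon > 0$ with the following
property. For all~$q$, all $\ell \neq p$, and all but at most
$cq^{-\varepsilon}|\IBr(G)|$ characters $\varphi \in \IBr(G)$, the label~$s$
of~$\varphi$ is strongly regular and the following assertions are equivalent.

{\rm (a)} The normalizer $N_X(G)$ is a maximal subgroup of~$X$.

{\rm (b)} The module~$V$ is $X$-primitive.

{\rm (c)} No proper split $F$-stable Levi subgroup~$\bL^*$ of~$\bG^*$
containing~$s$ satisfies Condition~{\rm (\ref{CondTwo})}.
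\end{thm}

\begin{cor}
\label{MainCorollary}
Let~$G$ be of one of the types $A_1$, $B_r$, $C_r$, $D_{2m}$, ${^2\!D}_{2m}$,
${^3\!D}_4$, $G_2$, $F_4$, $E_7$, $E_8$. Then the proportion of those
$\varphi \in \IBr(G)$ for which $N_X(G)$ is maximal in~$X$ tends to~$1$ as
$q \rightarrow \infty$, uniformly in $\ell \neq p$.
\end{cor}

Theorem~\ref{MainContainment} covers every module in coprime characteristic.
Theorem~\ref{MainMaximality} is asymptotic, in the same regime (fixed type,
growing~$q$) as the density results of~\cite{HHM}. It does not list the
exceptional modules, and it says nothing for fixed~$q$ and growing rank. The
Suzuki and Ree groups enter only as possible overgroups.

We now describe the contents of the sections. Section~\ref{Prelim} fixes
notation and states the results we quote. In Section~\ref{Systems} we prove
Theorem~\ref{MainContainment}. The method is that of Hiss and Magaard: after a
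regular embedding, an irreducible induced character gives rise to one whose
constituents are indistinguishable, and this contradicts a property of
induction in Weyl groups. We need their conclusion for a prescribed Levi
subgroup. To obtain it without case distinctions, we separate the constituents
by comparing their degrees with those of their Alvis-Curtis duals.
Section~\ref{Counting} counts Brauer characters of small degree, adapting an
idea of Liebeck and Shalev~\cite{LS} for ordinary characters. In
Section~\ref{Overgroups} we examine the possible overgroups and prove
Theorem~\ref{MainMaximality}.

\section{Notation and preliminaries}
\label{Prelim}

\subsection{General notation}
If~$\bH$ is an $F$-stable algebraic group, then $H := \bH^F$. An $F$-stable
Levi subgroup is \textit{split} if it is a Levi complement of an $F$-stable
parabolic subgroup, and~$R_L^G$ denotes Harish-Chandra induction or, more
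generally, Lusztig induction. We write~$r$ for the rank of~$\bG$, $\nu$ for the
number of its positive roots, and $h = 2\nu/r$ for its Coxeter number. Our
assumptions imply that~$G$ is the universal covering group of
$\bar{G} := G/Z(G)$. Hence projective representations of~$G$ lift to linear
ones. For standard facts on characters of finite reductive groups we refer
to~\cite{CE} and~\cite{GM}.

\subsection{The classical group of a module}
\label{ClassicalGroup}
For a Brauer character~$\vartheta$ and $b = \pm\ell^i$ put
$\vartheta^{(b)}(g) := \vartheta(g^b)$. Thus $b = \ell$ describes the Frobenius
twist and $b = -1$ the dual module. We have $|K| = \ell^a$, where $a \geq 1$ is
minimal with $\ell^a \in \Gamma_\varphi$. If $-\ell^i \in \Gamma_\varphi$,
then~$a$ divides~$2i$. This leaves three cases.

(S) We have $-1 \in \Gamma_\varphi$. Then~$V$ carries a non-degenerate
invariant bilinear form. We put $X := \Omega(V)$ if~$G$ preserves a
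non-degenerate quadratic form, and $X := \Sp(V)$ if not. In both cases
orthogonality refers to the bilinear form.

(U) We have $-1 \notin \Gamma_\varphi$, the integer~$a$ is even, and
$-\ell^{a/2} \in \Gamma_\varphi$. Then~$V$ carries a non-degenerate invariant
hermitian form, and $X := \SU(V)$.

(L) The set~$\Gamma_\varphi$ consists of the powers of~$\ell^a$, and
$X := \SL(V)$.

The invariant forms are unique up to scalars. A Brauer character is fixed by
all of~$\Gamma_\varphi$ if and only if it is fixed by~$\ell^a$ and, in the
Cases~(S) and~(U), also by~$-1$ and $-\ell^{a/2}$, respectively.

\subsection{Lusztig series of Brauer characters}
\label{Series}
Let~$\bH$ be connected reductive in characteristic~$p$, with a Steinberg
endomorphism~$F$. A Galois automorphism raising the $|H|$th roots of unity to
their $b$th powers maps $\cE(H,[s])$ to $\cE(H,[s^b])$.

Let $s \in H^*$ be a semisimple $\ell'$-element. By Brou\'e and Michel (see
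\cite[Theorem~9.12]{CE}), the union $\cE_\ell(H,[s])$ of the series
$\cE(H,[su])$, where~$u$ runs through the $\ell$-elements of $C_{H^*}(s)$, is a
union of $\ell$-blocks. We write $\IBr(H,[s])$ for the set of irreducible
Brauer characters in these blocks, and call~$s$ their \textit{label}.
Harish-Chandra induction preserves labels. The set $\IBr(H,[s])$ is a basis of
the lattice spanned by the restrictions of the elements of $\cE_\ell(H,[s])$ to
the $\ell$-regular classes. With the degree formula of the Jordan decomposition
this gives, as in \cite[Proposition~1]{HiMa},
\begin{equation}
\label{Divisibility}
[H^*\colon\!C_{\bH^*}(s)^F]_{p'} \text{ divides } \rho(1)
\quad\text{for all } \rho \in \IBr(H,[s]).
\end{equation}

Now let~$s$ be strongly regular, with centralizer~$\bT^*$. Then
$\cE_\ell(H,[s])$ consists of irreducible Deligne-Lusztig characters (up to
sign) for the dual torus~$\bT$, and all of these agree on the $\ell$-regular
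classes. Hence $\IBr(H,[s])$ has a single element~$\varphi_s^H$, namely their
common restriction, of degree $[H\colon\!T]_{p'}$. It is fixed by the diagonal
automorphisms, and its Galois conjugates are the $\varphi_{s^b}^H$. Every Levi
subgroup~$\bL^*$ containing~$s$ contains~$\bT^*$. If~$\bL^*$ is $F$-stable and
split, then $R_L^H(\varphi_s^L) = \varphi_s^H$.

\subsection{Imprimitive modules}
The next result is \cite[Theorem~6.1 and Proposition~7.1]{HHM}.

\begin{thm}
\label{ParabolicTheorem}
Suppose that an irreducible $G$-module over an algebraically closed field of
characteristic different from~$p$ is induced from a module~$V_1$ of a maximal
subgroup~$P$. Then~$P$ is parabolic, and its unipotent radical acts trivially
on~$V_1$.
\end{thm}

Fix a regular embedding $\bG \rightarrow \tilde{\bG}$. For a split Levi
subgroup~$\bL$ of~$\bG$ put $\tilde{\bL} := \bL Z(\tilde{\bG})$. Let $c(\chi)$
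and $c(\vartheta)$ denote the lengths of the orbits of $\chi \in \Irr(G)$
under~$\tilde{G}$ and of $\vartheta \in \Irr(L)$ under~$\tilde{L}$. We quote
\cite[Theorems~3.4,~3.5 and Corollary~3.6]{HM}.

\begin{prop}
\label{Descent}
Let $\chi \in \cE(G,[s])$, with Jordan correspondent~$\lambda$. Let~$\bL^*$ be
a split $F$-stable Levi subgroup containing~$s$, and let~$\bL$ be dual to it.

{\rm (a)} Suppose that $\chi = R_L^G(\vartheta)$ with
$\vartheta \in \cE(L,[s])$, and let $\tilde{\vartheta} \in \Irr(\tilde{L})$ lie
over~$\vartheta$. Then $R_{\tilde{L}}^{\tilde{G}}(\tilde{\vartheta})$ has
$c(\vartheta)/c(\chi)$ irreducible constituents, all lying over~$\chi$. If
$c(\vartheta) = c(\chi)$, then $C^\circ_{\bG^*}(s) \leq \bL^*$.

{\rm (b)} Suppose that $C^\circ_{\bG^*}(s) \leq \bL^*$. Any two elements
$\vartheta \in \cE(L,[s])$ such that~$\chi$ occurs in $R_L^G(\vartheta)$ are
conjugate under~$\tilde{L}$. There is one with $\chi = R_L^G(\vartheta)$ if and
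only if $C_{\bG^*}(s)^F_\lambda \leq \bL^*$.
\end{prop}

\subsection{Subgroups and small representations}
\label{Quoted}
We also use the following results.

(A) Let~$A$ be an almost simple classical group whose natural module has
dimension greater than~$8$. A subgroup of~$A$ not containing the socle lies in
a geometric subgroup or belongs to~$\cS$. In the latter case it is almost
simple, and a cover of its socle is absolutely irreducible on the natural
module, is not realized over a smaller field, and preserves no further form
(\cite{Asch}; see \cite[Theorem~1.2.1]{KL}).

(B) Let~$S$ be a simple group of Lie type over~$\mathbb{F}_Q$ of sufficiently
large order. A non-trivial cross-characteristic projective representation
of~$S$ has degree at least $(Q-1)/2$. If~$S$ is classical of sufficiently large
dimension~$d$, this degree is at least $Q^{d/3}$. These are weak forms of the
Landazuri-Seitz bounds \cite[Theorem~5.3.9]{KL}.

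(C) Let~$S$ be classical of sufficiently large dimension~$d$, and consider
irreducible modules in the defining characteristic. A non-trivial one has
dimension at least $d^2/3$, unless it is a twist of the natural module or of
its dual \cite[Proposition~5.4.11]{KL}. In odd characteristic, one with
restricted highest weight has the same set of weights as the Weyl
module~\cite{Pre}.

(D) An almost simple group of Lie type of rank at most~$R$ over~$\mathbb{F}_Q$
has at most $c(R)(1 + \log\log (Q+1))$ conjugacy classes of maximal subgroups
not containing the socle, where $c(R)$ depends only on~$R$
(Liebeck, Martin and Shalev~\cite{LMS}).

\section{Orthogonal systems of imprimitivity}
\label{Systems}

\subsection{Reduction to Harish-Chandra induction}

\begin{lem}
\label{InvariantInducer}
The module~$V$ is $X$-imprimitive if and only if $\varphi = R_L^G(\vartheta)$
for a proper split Levi subgroup~$\bL$ and some $\vartheta \in \IBr(L)$ fixed
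by~$\Gamma_\varphi$. In this case,~$L$ may be taken to be a Levi complement of
a maximal parabolic subgroup of~$G$.
\end{lem}
\begin{prf}
Suppose that~$V$ is $X$-imprimitive. The summands~$V_i$ are permuted
transitively. By grouping them together, which preserves orthogonality, we may
assume that the stabilizer~$P$ of~$V_1$ is maximal in~$G$. As
$V \cong \Ind_P^G(V_1)$, Theorem~\ref{ParabolicTheorem} shows that~$P$ is
parabolic and that $\varphi = R_L^G(\vartheta)$, where~$\vartheta$ is the
Brauer character of a Levi complement~$L$ on~$V_1$. Now~$V_1$ is a $KL$-module.
In the Cases~(S) and~(U) it is non-degenerate, being an orthogonal summand.
By~\ref{ClassicalGroup},~$\vartheta$ is fixed by~$\Gamma_\varphi$.

Conversely, let~$\vartheta$ be as in the statement. It is afforded by a
$KL$-module~$V_1$, and $V \cong \Ind_P^G(V_1)$ for a parabolic subgroup~$P$
with Levi complement~$L$. In the Cases~(S) and~(U), the module~$V_1$ has a
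non-degenerate invariant bilinear, respectively sesquilinear, form. The
orthogonal sum of its translates is a $G$-invariant form on~$V$, and thus a
multiple of the form of~$X$.
\end{prf}

\subsection{A result on Weyl groups}
The following lemma takes the place of \cite[Lemma~3.8]{HM}.

\begin{lem}
\label{WeylLemma}
Let~$W_1$ be a finite Coxeter group and~$W_0$ a proper parabolic subgroup. Put
$z := \sum_t e(t)\,t$, where~$t$ runs through the reflections of~$W_1$ and the
$e(t)$ are positive real numbers, constant on conjugacy classes. For every
$\rho \in \Irr(W_0)$, the character $\Ind_{W_0}^{W_1}(\rho)$ has two
irreducible constituents on which~$z$ acts by different scalars.
\end{lem}
\begin{prf}
Choose a vector~$v$ in the reflection representation with stabilizer~$W_0$,
and a reflection $t \notin W_0$. If $t' \in tW_0$ is a reflection, then
$v - t'v = v - tv \neq 0$ spans the $(-1)$-eigenspaces of both~$t$ and~$t'$,
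and so $t' = t$. Let~$M$ afford~$\rho$ and let $0 \neq m \in M$. The component
of $z(1 \otimes m)$ in the summand $t \otimes M$ of the induced module equals
$e(t)\,t \otimes m \neq 0$. Hence the central element~$z$ does not act as a
scalar on this module.
\end{prf}

\subsection{The proof of Theorem~\ref{MainContainment}}
We first sharpen \cite[Theorem~1.1]{HM}.

\begin{prop}
\label{PrescribedLevi}
Let $\chi$, $s$, $\lambda$, $\bL^*$ and~$\bL$ be as in
Proposition~{\rm \ref{Descent}}. There is $\vartheta \in \cE(L,[s])$ with
$\chi = R_L^G(\vartheta)$ if and only if~$\bL^*$ satisfies
Condition~{\rm (\ref{CondOne})}. In this case~$\vartheta$ is unique.
\end{prop}
\begin{prf}
The condition is sufficient by Proposition~\ref{Descent}(b). Suppose that
$\chi = R_L^G(\vartheta)$, let~$\tilde{\vartheta}$ lie over~$\vartheta$, and
put $\Xi := R_{\tilde{L}}^{\tilde{G}}(\tilde{\vartheta})$. The irreducible
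constituents~$\xi$ of~$\Xi$ lie over~$\chi$, so any two of them differ by a
linear character of $\tilde{G}/G$. Multiplication by such a linear character
commutes with the Alvis-Curtis duality~$D$. Therefore the ratio
$|D(\xi)(1)|/\xi(1)$ does not depend on~$\xi$.

Let $(\tilde{L}_0,\delta)$ be a cuspidal pair below~$\tilde{\vartheta}$, and
let $W_0 \leq W_1$ be its relative Weyl groups in~$\tilde{L}$ and~$\tilde{G}$.
As $Z(\tilde{\bG})$ is connected,~$W_1$ is a Coxeter group with parabolic
subgroup~$W_0$, and the endomorphism algebra of
$R_{\tilde{L}_0}^{\tilde{G}}(\delta)$ is an Iwahori-Hecke algebra of~$W_1$ with
parameters $q^{e(t)}$, $e(t) > 0$ (see \cite[Theorem~8.6]{Lus}). Write
$\xi_\psi$ for the character of~$\tilde{G}$ corresponding to
$\psi \in \Irr(W_1)$, and let~$\tilde{\vartheta}$ correspond to
$\rho \in \Irr(W_0)$. By \cite[Theorem~5.9]{HL}, the multiplicity of~$\xi_\psi$
in~$\Xi$ equals that of~$\psi$ in $\Ind_{W_0}^{W_1}(\rho)$.

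We have $D(\xi_\psi) = \pm\xi_{\psi \otimes \sgn}$ (see
\cite[Section~3.4]{GM}), and $\xi_\psi(1)$ is inversely proportional to the
Schur element~$c_\psi$. Let $\omega_\psi(z)$ be the scalar by which the
element~$z$ of Lemma~\ref{WeylLemma} acts on~$\psi$. The symmetry of the Schur
elements (see \cite[Section~9.4]{GP}) gives
$$\frac{|D(\xi_\psi)(1)|}{\xi_\psi(1)} =
\frac{c_\psi}{c_{\psi \otimes \sgn}} = q^{\omega_\psi(z)}.$$
So $\omega_\psi(z)$ is the same for all constituents~$\psi$ of
$\Ind_{W_0}^{W_1}(\rho)$, and Lemma~\ref{WeylLemma} forces $W_0 = W_1$.
Thus~$\Xi$ is irreducible. Proposition~\ref{Descent}(a) yields
$c(\vartheta) = c(\chi)$ and $C^\circ_{\bG^*}(s) \leq \bL^*$, and
then~(\ref{CondOne}) follows from Proposition~\ref{Descent}(b).

As $\tilde{G} = G\tilde{L}$, Harish-Chandra induction maps the
$\tilde{L}$-orbit of~$\vartheta$ onto the $\tilde{G}$-orbit of~$\chi$. The two
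orbits have equal lengths, so this map is injective. Together with
Proposition~\ref{Descent}(b), this proves uniqueness.
\end{prf}

We can now prove Theorem~\ref{MainContainment}. Suppose that~$V$ is
$X$-imprimitive, and take $L$ and~$\vartheta$ as in
Lemma~\ref{InvariantInducer}. After conjugating~$\bL^*$ in~$G^*$, we may assume
that $s \in L^*$ and $\vartheta \in \cE(L,[s])$. Then~(\ref{CondOne}) holds by
Proposition~\ref{PrescribedLevi}. For $b \in \Gamma_\varphi$ we have
$\vartheta = \vartheta^{(b)} \in \cE(L,[s^b])$, which gives~(\ref{CondTwo}).

Conversely, suppose that~$\bL^*$ satisfies~(\ref{CondOne}) and~(\ref{CondTwo}),
and let $\vartheta \in \cE(L,[s])$ induce to~$\varphi$. For
$b \in \Gamma_\varphi$, the character~$\vartheta^{(b)}$ lies in
$\cE(L,[s^b]) = \cE(L,[s])$ and induces to $\varphi^{(b)} = \varphi$. By
uniqueness, $\vartheta^{(b)} = \vartheta$. Lemma~\ref{InvariantInducer} now
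completes the proof.

For strongly regular labels the restriction on~$\ell$ is unnecessary.

\begin{cor}
\label{RegularCase}
Let $\ell \neq p$ be arbitrary and let the label~$s$ of~$\varphi$ be strongly
regular. Then~$V$ is $X$-imprimitive if and only if some proper split
$F$-stable Levi subgroup~$\bL^*$ containing~$s$
satisfies~{\rm (\ref{CondTwo})}.
\end{cor}
\begin{prf}
By~\ref{Series}, the pairs $(L,\vartheta)$ with $R_L^G(\vartheta) = \varphi$
are, up to conjugacy, the pairs $(L,\varphi_s^L)$ with $s \in L^*$. Moreover,
$b$ fixes~$\varphi_s^L$ if and only if~$s^b$ and~$s$ are conjugate in~$L^*$.
Apply Lemma~\ref{InvariantInducer}.
\end{prf}

\subsection{Self-dual modules}

\begin{prop}
\label{SelfDual}
The module~$V$ is $X$-primitive in each of the following cases.

{\rm (a)} We have $-1 \in W$, and the label of~$\varphi$ is strongly regular.

{\rm (b)} We have $-1 \in W$ and $\ell \nmid |G|$, the character~$\varphi$ is
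real, and~$\lambda$ is fixed by $C_{\bG^*}(s)^F$. The last condition always
holds if $Z(\bG) = 1$.

{\rm (c)} We have $G = \Sp_{2m}(q)$, and~$\varphi$ is real.
\end{prop}
\begin{prf}
In~(a) and~(b), let~$\bT^*$ be an $F$-stable maximal torus containing~$s$. The
elements of~$\bG^*$ inverting~$\bT^*$ form an $F$-stable coset of~$\bT^*$, so
one of them,~$x$ say, lies in~$G^*$. In~(a) this shows that~$\varphi$ is real.
Thus $-1 \in \Gamma_\varphi$ in both cases. Suppose that~$V$ is
$X$-imprimitive, and let~$\bL^*$ be as in Corollary~\ref{RegularCase} or
Theorem~\ref{MainContainment}. Then~$\bL^*$ contains~$\bT^*$ and
$C_{\bG^*}(s)^F$, and some $g \in L^*$ inverts~$s$. Since $xg^{-1}$
centralizes~$s$, we get $x \in \bL^*$. So~$x$ both centralizes and inverts the
non-trivial torus $Z(\bL^*)^\circ \leq \bT^*$, which is absurd.

(c) Suppose that $\varphi = R_L^G(\vartheta)$ with~$\vartheta$ real and
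$L = \GL_j(q) \times \Sp_{2m-2j}(q)$, $j \geq 1$. Let~$P$ be a parabolic
subgroup with Levi complement~$L$. There is $x \in G \setminus P$ with
$P \cap P^x = L$ which acts on the first factor by inverse transposition and
centralizes the second. A matrix is conjugate to its transpose, and both tensor
factors of~$\vartheta$ are real. Hence~$x$ fixes~$\vartheta$. By Mackey's
theorem, the induced module has an endomorphism ring of dimension at least~$2$,
a contradiction. The claim follows from Lemma~\ref{InvariantInducer}.
\end{prf}

\section{Counting Brauer characters}
\label{Counting}

\subsection{Characters of small degree}
In this subsection~$\bH$ is simple and simply connected in characteristic~$p$,
of rank $r_H \leq R$, with~$\nu_H$ positive roots and Coxeter number~$h_H$. We
allow any Steinberg endomorphism~$F$ and write~$Q$ for its \textit{parameter},
the absolute value of its eigenvalues on the character group of a maximal
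torus. The letter~$c$ stands for positive constants depending only on~$R$, not
necessarily the same at each occurrence. We call $\rho \in \IBr(H,[s])$
\textit{singular} if $C^\circ_{\bH^*}(s)$ is not a torus.

\begin{lem}
\label{CountingLemma}
There is $\eta > 0$, depending only on~$R$, such that the following statements
hold for all $\ell \neq p$.

{\rm (a)} Every set $\IBr(H,[s])$ has at most~$c$ elements.

{\rm (b)} At most $cQ^{r_H-1}$ elements of $\IBr(H)$ have a label which is not
strongly regular.

{\rm (c)} If $\rho \in \IBr(H)$ is not singular, then
$\rho(1) \geq Q^{\nu_H}/c$. For $B \geq 1$, at most $cB^{2(1-\eta)/h_H}$
singular elements of $\IBr(H)$ have degree at most~$B$.
\end{lem}
\begin{prf}
Up to conjugacy, every semisimple $x \in H^*$ lies in one of at most~$c$ chosen
$F$-stable maximal tori~$\bT^*$. Let $W(x)$ be the stabilizer of~$x$ in the
Weyl group of~$\bT^*$. The fixed points of $W(x)$ on~$\bT^*$ form an $F$-stable
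group containing~$x$, with at most~$c$ connected components. Let $\bZ(x)$
denote its identity component. There are at most~$c$ possibilities for the
triple $(\bT^*, \bZ(x), x\bZ(x)^F)$, and
$|\bZ(x)^F| \leq cQ^{\dim \bZ(x)}$.

(a) Consider the elements~$x$ whose $\ell'$-part is conjugate to~$s$.
Given~$\bT^*$, there are at most~$c$ possibilities for this $\ell'$-part.
Suppose that~$x$ and~$x'$ have the same triple and the same $\ell'$-part. Then
$x' = xu$ for an $\ell$-element $u \in \bZ(x)^F$. The Levi subgroup
$\bL^* := C_{\bH^*}(\bZ(x))$ contains the centralizers of~$x$ and of~$x'$.
Hence, up to sign, $R_L^H$ maps $\cE(L,[x])$ bijectively onto $\cE(H,[x])$, and
likewise for~$x'$ (see \cite[Theorem~3.3.22]{GM}). The set $\cE(L,[x'])$ arises
from $\cE(L,[x])$ by multiplication with a linear character of $\ell$-power
order, and Lusztig induction commutes with restriction to $\ell$-regular
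classes. Thus $\cE(H,[x])$ and $\cE(H,[x'])$ have the same restrictions to
these classes. Each ordinary series has at most~$c$ elements. So the lattice
with basis $\IBr(H,[s])$ has rank at most~$c$.

(b) If~$s$ is not strongly regular, then $W(s) \neq 1$ and
$\dim \bZ(s) < r_H$. Now use~(a).

(c) Let~$\Psi$ be the root system of $C^\circ_{\bH^*}(s)$, of rank $r_H - y$
and with $\nu_H - m$ positive roots. By~(\ref{Divisibility}) and the order
formula, $\rho(1) \geq Q^m/c$ for all $\rho \in \IBr(H,[s])$. This gives the
first claim. As $\dim \bZ(s) \leq y$, at most $cQ^y$ characters belong to a
given pair $(y,m)$. If $m = 0$, then $y = 0$ and there is nothing to prove.
If~$\Psi$ is proper and non-empty, its irreducible components have Coxeter
numbers at most $h_H - 1$. Hence $2(\nu_H - m) \leq (h_H-1)(r_H-y)$, and so
$$2m \geq h_H\,y + (r_H - y) \geq h_H\,y + 1.$$
It follows that $y \leq 2m(1-\eta)/h_H$ whenever $\eta \leq 1/(2\nu_H)$. If one
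of the characters in question has degree at most~$B$, then $Q^m \leq cB$, and
the second claim follows.
\end{prf}

\subsection{Typical characters}
From now on the Lie type of~$G$ is fixed. The letters~$c$ and~$\varepsilon$
denote positive constants depending only on this type, and the word ``large''
refers to bounds depending only on this type. In proving
Theorem~\ref{MainMaximality} we may and will assume that~$q$ is large.

\begin{lem}
\label{TotalNumber}
We have $|\IBr(G)| \geq q^r/c$.
\end{lem}
\begin{prf}
Let~$e$ be the order of~$q$ modulo~$\ell$, or modulo~$4$ if $\ell = 2$. For
$j \neq e$, the $\ell$-part of the cyclotomic value $\Phi_j(q)$ is at most
$\max\{2,j\}$. The maximal tori of~$G^*$ have orders $\det(q - w\phi)$,
$w \in W$, where~$\phi$ is the automorphism of finite order of the reflection
representation induced by~$F$. The exterior powers of positive degree of this
representation have no non-zero $W$-invariants. So for a primitive $e$th root
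of unity~$\zeta$, the average of $\det(\zeta - w\phi)$ over~$W$ is
$\zeta^r \neq 0$. Hence some maximal torus~$T^*$ has an order polynomial prime
to~$\Phi_e$. It contains at least $q^r/c$ elements of order prime to~$\ell$,
and a conjugacy class meets it in at most~$|W|$ elements.
\end{prf}

\begin{dfn}
{\rm
We call $\varphi \in \IBr(G)$ \textit{typical} if the following conditions
hold.
\begin{itemize}
\item[(T1)] The label of~$\varphi$ is strongly regular.
\item[(T2)] Every automorphism of~$G$ fixing~$\varphi$ is inner-diagonal.
\item[(T3)] $\varphi$ is not a product of two Brauer characters of degrees
greater than~$1$.
\item[(T4)] The field of values of~$\varphi$ is not contained in a compositum
of quadratic fields.
\end{itemize}
}
\end{dfn}

By~(T1), the degree $n := \varphi(1)$ of a typical character is prime to~$p$
and satisfies
\begin{equation}
\label{DegreeBound}
q^\nu/c \leq n \leq cq^\nu.
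\end{equation}

\begin{prop}
\label{MostAreTypical}
At most $cq^{r-\varepsilon}$ elements of $\IBr(G)$ are not typical.
\end{prop}
\begin{prf}
By Lemma~\ref{CountingLemma}(b), we need only count characters
$\varphi = \varphi_s^G$ satisfying~(T1).

If~(T2) fails, then~$\varphi$ is fixed by an automorphism~$\alpha$ of prime
order modulo the inner-diagonal automorphisms. Replace~$\alpha$ by a suitable
power and modify it by an inner-diagonal automorphism. By
\cite[Section~2.5]{GLS}, we may then assume that~$\alpha$ is induced by a
non-trivial graph automorphism of~$\bG$, or by a Steinberg endomorphism with
parameter $q_0 \leq q^{1/2}$. There are at most $c\log q$ choices for~$\alpha$.
The fundamental characters identify the semisimple classes of~$\bG$ with an
affine space of dimension~$r$, and those of~$G$ with its $F$-fixed points. A
graph automorphism permutes the coordinates, and so fixes at most $q^{r-1}$ of
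these points. A Steinberg endomorphism with parameter~$q_0$ has~$q_0^r$ fixed
points. The centralizer of a semisimple element has at most~$c$ unipotent
classes. By Brauer's permutation lemma,~$\alpha$ thus fixes at most
$cq^{r-1/2}$ elements of $\IBr(G)$.

If~(T3) fails, then $\varphi = \rho_1\rho_2$ with non-trivial
$\rho_i \in \IBr(G)$. By~\ref{Quoted}(B) and~(\ref{DegreeBound}), both factors
have degree at most $cq^{\nu-1}$, so both are singular. Suppose that
$2^j \leq \rho_1(1) < 2^{j+1}$, so that $\rho_2(1) \leq cq^\nu/2^j$. By
Lemma~\ref{CountingLemma}(c), the number of such pairs is at most
$c(q^\nu)^{2(1-\eta)/h} = cq^{r(1-\eta)}$. There are at most $c\log q$ values
of~$j$.

If~(T4) fails, then~$s^{b^2}$ is conjugate to~$s$ for all~$b$ prime to the
order of~$s$. A conjugating element normalizes the torus $C_{\bG^*}(s)$, and so
$b^{2|W|} \equiv 1$ modulo the order of~$s$. This bounds the order of~$s$, and
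hence the number of classes of such elements.
\end{prf}

\section{The overgroups}
\label{Overgroups}

Throughout this section~$\varphi$ is typical, with label~$s$. We put
$N := N_X(G)$ and $Z := Z(X)$. By Schur's lemma, $\bar{N} := N/Z$ is almost
simple with socle~$\bar{G}$. The automorphisms of~$G$ induced by~$N$
fix~$\varphi$, so they are inner-diagonal by~(T2).

\subsection{Geometric overgroups}

\begin{lem}
\label{NotMaximal}
If~$V$ is $X$-imprimitive, then~$N$ is not maximal in~$X$.
\end{lem}
\begin{prf}
By the proofs of Lemma~\ref{InvariantInducer} and Corollary~\ref{RegularCase},
we may assume that the stabilizer of the summand~$V_1$ is a parabolic
subgroup~$P$ with Levi complement~$L$, and that~$V_1$ affords~$\varphi_s^L$.
Every element of~$N$ is a product of an element of~$G$ and an element~$g$
inducing conjugation by a member of~$\tilde{L}$. Such a~$g$ normalizes~$P$ and
fixes~$\varphi_s^L$. Hence~$gV_1$ is a $P$-submodule isomorphic to~$V_1$. As
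$\Hom_{KP}(V_1,V) \cong \End_{KG}(V) = K$, we get $gV_1 = V_1$. So~$N$ lies in
the stabilizer of the decomposition, which is a proper subgroup of~$X$. This
stabilizer has the alternating group of degree $[G\colon\!P]$ as a composition
factor, whereas~$N$ does not.
\end{prf}

\begin{lem}
\label{NoGeometric}
If~$V$ is $X$-primitive, then~$G$ lies in no geometric subgroup of~$X$.
\end{lem}
\begin{prf}
As~$G$ is perfect and absolutely irreducible, the choice of~$K$ and~$X$
excludes the classes $\cC_1$, $\cC_3$, $\cC_5$ and~$\cC_8$. The class~$\cC_2$
is excluded by hypothesis, and~$\cC_4$ by~(T3). In a member of~$\cC_7$, the
group~$G$ would permute at most $\log_2 n$ tensor factors. By~\ref{Quoted}(B)
and~(\ref{DegreeBound}) it would fix each of them, contrary to~(T3). In a
member of~$\cC_6$ we would have $n = \pi^m$ for a prime~$\pi$, and a
non-trivial homomorphism $G \rightarrow \Sp_{2m}(\pi)$. Here $\pi \neq p$,
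as~$n$ is prime to~$p$. So $2m \geq (q-1)/2$, which
contradicts~(\ref{DegreeBound}).
\end{prf}

\subsection{Minimal overgroups}
\label{Setup}
Assume now that~$V$ is $X$-primitive and that~$N$ is not maximal in~$X$. Choose
$N < M < X$ such that~$N$ is maximal in~$M$. By Lemma~\ref{NoGeometric}
and~\ref{Quoted}(A), the group $\bar{M} := M/Z$ belongs to~$\cS$. Let~$S$ be
its socle. Then $\bar{G} \leq S$, since $\Out(S)$ is solvable. Also
$\bar{G} \neq S$, since~$M$ does not normalize~$G$. Thus~$\bar{N}$ is a maximal
subgroup of~$\bar{M}$ not containing~$S$.

Let~$\hat{S}$ be the universal covering group of~$S$. The embedding of~$\bar{G}$
into~$S$ lifts uniquely to a homomorphism $\iota\colon G \rightarrow \hat{S}$.
The last term of the derived series of~$M$ is a quotient of~$\hat{S}$, and its
action on~$V$ yields $\rho \in \IBr(\hat{S})$ with
$$\varphi = \rho \circ \iota.$$

As~$q$ is large,~$S$ is neither sporadic nor the Tits group, and it has no
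exceptional Schur multiplier. Suppose that $S = A_m$. By Schur~\cite{Schur},
the irreducible characters of a double cover of the symmetric group~$S_m$ are
rational on~$\hat{S}$. So each ordinary irreducible character of~$\hat{S}$ has
at most two Galois conjugates. As~$\rho$ is an integral linear combination of
restrictions of such characters, this contradicts~(T4). Hence~$S$ is of Lie
type.

\begin{lem}
\label{NaturalModule}
Suppose that~$S$ is classical and that its natural module~$Y$ has large
dimension~$d$. Then~$G$ acts absolutely irreducibly on~$Y$ through~$\iota$.
\end{lem}
\begin{prf}
Otherwise,~$\bar{N}$ is a geometric subgroup of~$\bar{M}$ by~\ref{Quoted}(A).
We use the structure of these subgroups as given in \cite[Chapter~4]{KL}. One
which is not of class~$\cC_3$ has a non-trivial abelian normal subgroup, or a
non-simple socle, or a composition factor which is alternating of degree at
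least~$\sqrt{d}$ or classical of dimension at least~$\sqrt{d}$. None of this is
possible for~$\bar{N}$. So~$\bar{N}$ is of class~$\cC_3$, and~$\bar{G}$ is a
classical group of dimension $d/e$ over an extension field of prime degree~$e$.
As the rank of~$G$ is fixed,~$e$ is large. Then~$\bar{N}$ induces a field
automorphism of order~$e$ on~$\bar{G}$, contrary to~(T2).
\end{prf}

\subsection{Overgroups in another characteristic}

\begin{prop}
\label{OtherCharacteristic}
At most $cq^{r/2}$ characters~$\varphi$ arise in~{\rm \ref{Setup}} from
groups~$S$ whose defining characteristic is different from~$p$.
\end{prop}
\begin{prf}
An exceptional group of Lie type has a non-trivial projective representation of
degree at most~$248$ in its defining characteristic. So~\ref{Quoted}(B),
applied to~$G$, shows that~$S$ is classical, with a natural module~$Y$ of
dimension $d \geq (q-1)/2$. In particular $n < d^{\nu+1}$. Applying
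\ref{Quoted}(B) to~$S$, we see that the defining characteristic of~$S$
is~$\ell$.

By~(T3) and Steinberg's tensor product theorem,~$\rho$ is a Frobenius twist of
a module $L(\mu)$ with restricted highest weight~$\mu$. We absorb this twist
into~$Y$. If $L(\mu)$ were the natural module or its dual, the conditions
in~\ref{Quoted}(A) would give $M = X$. Hence $n \geq d^2/3$
by~\ref{Quoted}(C), and thus $d \leq cq^{\nu/2}$.

We claim that, given~$d$ and the type of~$S$, there are at most~$c$
possibilities for~$\mu$. Write $\mu = \sum \mu_i\epsilon_i$ in the standard
coordinates, and let~$m$ be the number of these coordinates, so that
$m \geq (d-1)/2$. In type~$A$, an inequality $\mu_i > \mu_{i+1}$ gives at least
$\binom{d}{i}$ weights in the Weyl orbit of~$\mu$. In the other types, if
exactly~$j$ coordinates are non-zero, this orbit has at least
$2^{j-1}\binom{m}{j}$ elements. As $n < d^{\nu+1}$ and~$d$ is large, we may
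take all~$\mu_i$ to be zero, except for the first $\nu+1$ and, in type~$A$, the
last $\nu+1$. In particular, the~$\mu_i$ are integers.

If $\ell = 2$, the claim follows, since~$\mu$ is restricted. Let~$\ell$ be odd
and suppose that $\mu_1 \geq \nu+2$. The set of weights of $L(\mu)$ is
saturated by~\ref{Quoted}(C). It therefore contains
$\mu - \sum_{j \in J}(\epsilon_1 - \epsilon_j)$ for every set~$J$ of $\nu+2$
positions where~$\mu$ vanishes. This gives
$n \geq \binom{m-2\nu-2}{\nu+2} > d^{\nu+1}$, a contradiction. In type~$A$ the
same argument bounds~$-\mu_d$. The claim is proved.

Let~$\psi$ be the Brauer character of~$G$ on~$Y$. The weight~$\mu$ has integral
coordinates, some of which vanish. So the Brauer character of $L(\mu)$ at a
semisimple element is determined by the eigenvalues of this element on~$Y$.
Consequently,~$\varphi$ is determined by~$\psi$, by~$\mu$, and by the type
of~$S$. Now~$\psi$ is irreducible by Lemma~\ref{NaturalModule}, and
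$\psi(1) = d \leq cq^{\nu/2}$. By Lemma~\ref{CountingLemma}(c), the
character~$\psi$ is singular, and there are at most
$c(q^{\nu/2})^{2/h} = cq^{r/2}$ choices for it.
\end{prf}

\subsection{Overgroups in the same characteristic}
Here we assume that $\hat{S} = \bH^F$, where~$\bH$ is simple and simply
connected in characteristic~$p$. We use the notation $r_H$, $\nu_H$, $h_H$
and~$Q$ of Section~\ref{Counting}.

\begin{lem}
\label{RankAndCoxeter}
We have $r_H \leq c$ and $h_H \geq h$.
\end{lem}
\begin{prf}
For the first claim we may assume that~$S$ is classical, with a natural
module~$Y$ of large dimension~$d$. Write $q = p^f$ and $Q^2 = p^b$. By
Lemma~\ref{NaturalModule},~$Y$ is an absolutely irreducible $G$-module. Over
the algebraic closure it is thus of the form
$\bigotimes_{i=0}^{f-1} Y_i^{(p^i)}$ with restricted modules~$Y_i$. It is
isomorphic to its twist by~$p^b$. So the non-empty set of those~$i$ for
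which~$Y_i$ is non-trivial is invariant under translation by~$b$ modulo~$f$.
Hence $d \geq 2^{f/b}$, that is, $Q^2 \geq q^{1/\log_2 d}$.
By~\ref{Quoted}(B),
$$cq^\nu \geq n \geq Q^{d/3} \geq q^{d/(6\log_2 d)},$$
and so~$d$ is bounded.

For the second claim we may assume that $h > 2$. There are a prime
$\pi \neq p$, a non-central element $x \in G$ of order~$\pi$, and an
integer~$u$ of multiplicative order~$h$ modulo~$\pi$, such that~$x$ and~$x^u$
are conjugate in~$G$. Indeed, if~$G$ is untwisted, take $u = q$ and a Zsigmondy
prime~$\pi$ dividing $\Phi_h(q)$. If~$G$ is unitary, replace~$q$ by~$-q$. The
groups of types ${^2\!D}_r$, ${^3\!D}_4$ and ${^2\!E}_6$ contain untwisted
subgroups of types $B_{r-1}$, $G_2$ and~$F_4$, with the same Coxeter numbers.

Now $\iota(x)$ is an element of order~$\pi$ in a maximal torus of~$\bH$, and
some element~$w$ of the Weyl group of this torus maps it to $\iota(x)^u$.
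Thus~$u$ is a root modulo~$\pi$ of the characteristic polynomial of~$w$. This
polynomial is a product of cyclotomic polynomials~$\Phi_j$, where each~$j$
divides a degree of the Weyl group, so that $j \leq h_H$. Since
$\pi \mid \Phi_j(u)$ implies $h \mid j$, we obtain $h \leq h_H$.
\end{prf}

\begin{prop}
\label{SameCharacteristic}
At most $cq^{r-\varepsilon}$ characters~$\varphi$ arise in~{\rm \ref{Setup}}
from groups~$S$ of defining characteristic~$p$.
\end{prop}
\begin{prf}
By Lemma~\ref{RankAndCoxeter}, we may apply Lemma~\ref{CountingLemma} to~$\bH$
with~$R$ depending only on the type of~$G$. Suppose that~$\rho$ is not
singular. Then $Q^{\nu_H} \leq cq^\nu$, and hence
$$Q^{r_H} = (Q^{\nu_H})^{2/h_H} \leq c(q^\nu)^{2/h} = cq^r.$$
This gives $|S| \leq cQ^{2\nu_H + r_H} \leq cq^{2\nu+r} \leq c|\bar{G}|$. But a
simple group of large order has no proper subgroup of bounded index.
So~$\rho$ is singular. For a given~$S$, the number of choices for~$\rho$ is
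therefore at most
$$c(q^\nu)^{2(1-\eta)/h_H} \leq cq^{r(1-\eta)}.$$

It remains to count the pairs $(S,\iota)$. By~\ref{Quoted}(B), the number~$Q^2$
is a power of~$p$ not exceeding~$q^c$. So there are at most $c\log q$
groups~$S$. The group $\Out(S)$ has order at most $c\log q$ and a cyclic
subgroup of bounded index. Hence there are at most $(\log q)^c$ choices
for~$\bar{M}$. By~\ref{Quoted}(D), each~$\bar{M}$ has at most $c\log q$ classes
of maximal subgroups~$\bar{N}$ not containing~$S$. Finally, up to inner
automorphisms there are $|\Out(\bar{G})| \leq c\log q$ isomorphisms
from~$\bar{G}$ onto the socle of~$\bar{N}$. These data determine~$\iota$ up to
automorphisms of~$\hat{S}$, which merely permute the characters~$\rho$ counted
above. So there are at most $c(\log q)^c q^{r(1-\eta)}$ characters
$\varphi = \rho \circ \iota$.
\end{prf}

\subsection{The proofs of Theorem~\ref{MainMaximality} and
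Corollary~\ref{MainCorollary}}
Discard the characters which are not typical, as well as those counted in
Propositions~\ref{OtherCharacteristic} and~\ref{SameCharacteristic}. By these
propositions and Proposition~\ref{MostAreTypical}, we have discarded at most
$cq^{r-\varepsilon}$ characters. By Lemma~\ref{TotalNumber}, their proportion
in $\IBr(G)$ is at most $cq^{-\varepsilon}$. None of the constants depends
on~$\ell$.

Let~$\varphi$ be one of the remaining characters. Its label is strongly
regular, so the assertions~(b) and~(c) of Theorem~\ref{MainMaximality} are
equivalent by Corollary~\ref{RegularCase}. Lemma~\ref{NotMaximal} shows
that~(a) implies~(b). If~(b) holds and~(a) fails, we are in the situation
of~\ref{Setup}, and~$\varphi$ would have been discarded. This proves
Theorem~\ref{MainMaximality}.

The types listed in Corollary~\ref{MainCorollary} are those with $-1 \in W$.
For them, assertion~(b) holds for every~$\varphi$ with a strongly regular
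label, by Proposition~\ref{SelfDual}(a). The corollary follows.

\begin{thebibliography}{99}

\bibitem{Asch}
M.~Aschbacher.
\newblock On the maximal subgroups of the finite classical groups.
\newblock Invent.\ Math.\ 76:469--514, 1984.

\bibitem{BHR}
J.~N.~Bray, D.~F.~Holt, and C.~M.~Roney-Dougal.
\newblock {\em The Maximal Subgroups of the Low-Dimensional Finite Classical
Groups.}
\newblock London Math.\ Soc.\ Lecture Note Ser.\ 407, Cambridge University
Press, 2013.

\bibitem{CE}
M.~Cabanes and M.~Enguehard.
\newblock {\em Representation Theory of Finite Reductive Groups.}
\newblock Cambridge University Press, 2004.

\bibitem{GM}
M.~Geck and G.~Malle.
\newblock {\em The Character Theory of Finite Groups of Lie Type: A Guided
Tour.}
\newblock Cambridge University Press, 2020.

\bibitem{GP}
M.~Geck and G.~Pfeiffer.
\newblock {\em Characters of Finite Coxeter Groups and Iwahori-Hecke Algebras.}
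\newblock Oxford University Press, 2000.

\bibitem{GLS}
D.~Gorenstein, R.~Lyons, and R.~Solomon.
\newblock {\em The Classification of the Finite Simple Groups, Number~3.}
\newblock Amer.\ Math.\ Soc., 1998.

\bibitem{HHM}
G.~Hiss, W.~J.~Husen, and K.~Magaard.
\newblock Imprimitive irreducible modules for finite quasisimple groups.
\newblock Mem.\ Amer.\ Math.\ Soc.\ 234, No.~1104, 2015; arXiv:1211.6350.

\bibitem{HM}
G.~Hiss and K.~Magaard.
\newblock Imprimitive irreducible modules for finite quasisimple groups,~II.
\newblock arXiv:1610.06736, 2016.

\bibitem{HiMa}
G.~Hiss and G.~Malle.
\newblock Low-dimensional representations of special unitary groups.
\newblock J.~Algebra 236:745--767, 2001.

\bibitem{HL}
R.~B.~Howlett and G.~I.~Lehrer.
\newblock Representations of generic algebras and finite groups of Lie type.
\newblock Trans.\ Amer.\ Math.\ Soc.\ 280:753--779, 1983.

\bibitem{KL}
P.~Kleidman and M.~Liebeck.
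\newblock {\em The Subgroup Structure of the Finite Classical Groups.}
\newblock London Math.\ Soc.\ Lecture Note Ser.\ 129, Cambridge University
Press, 1990.

\bibitem{Klu}
M.~Klupsch.
\newblock On imprimitive representations of finite reductive groups in
non-defining characteristic.
\newblock arXiv:1901.05703, 2019.

\bibitem{LMS}
M.~W.~Liebeck, B.~M.~S.~Martin, and A.~Shalev.
\newblock On conjugacy classes of maximal subgroups of finite simple groups,
and a related zeta function.
\newblock Duke Math.~J.\ 128:541--557, 2005.

\bibitem{LS}
M.~W.~Liebeck and A.~Shalev.
\newblock Character degrees and random walks in finite groups of Lie type.
\newblock Proc.\ London Math.\ Soc.\ 90:61--86, 2005.

\bibitem{Lus}
G.~Lusztig.
\newblock {\em Characters of Reductive Groups over a Finite Field.}
\newblock Ann.\ Math.\ Studies 107, Princeton University Press, 1984.

\bibitem{Mag}
K.~Magaard.
\newblock Some remarks on maximal subgroups of finite classical groups.
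\newblock Contemp.\ Math.\ 694:123--138, 2017.

\bibitem{MRT}
K.~Magaard, G.~R\"ohrle, and D.~M.~Testerman.
\newblock On the irreducibility of symmetrizations of cross-characteristic
representations of finite classical groups.
\newblock J.~Pure Appl.\ Algebra 217:1427--1446, 2013.

\bibitem{MT}
K.~Magaard and P.~H.~Tiep.
\newblock Irreducible tensor products of representations of finite quasi-simple
groups of Lie type.
\newblock In {\em Modular Representation Theory of Finite Groups}, 239--262,
de Gruyter, 2001.

\bibitem{Pre}
A.~A.~Premet.
\newblock Weights of infinitesimally irreducible representations of Chevalley
groups over a field of prime characteristic.
\newblock Math.\ USSR-Sb.\ 61:167--183, 1988.

\bibitem{Schur}
I.~Schur.
\newblock \"Uber die Darstellung der symmetrischen und der alternierenden
Gruppe durch gebrochene lineare Substitutionen.
\newblock J.~reine angew.\ Math.\ 139:155--250, 1911.

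\bibitem{Seitz}
G.~M.~Seitz.
\newblock Cross-characteristic embeddings of finite groups of Lie type.
\newblock Proc.\ London Math.\ Soc.\ 60:166--200, 1990.

\end{thebibliography}
\end{document}
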